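\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\crefname{observation}{Observation}{Observations}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\problem}{\textnormal{\textsc{Scheduling with Mandatory Breaks}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Scheduling with Several Mandatory Breaks:\\ Quadratic Hardness and a Matching Additive Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fixed-interval scheduling with mandatory breaks, jobs with given start and end times are to be assigned to as few
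machines as possible, and every used machine must have time to rest. For one break per machine, Ghildiyal and
Muralidhara showed that linear programming yields a schedule on $\OPT+1$ machines. We determine the order of the
best additive guarantee for any number $b$ of breaks. First, for every fixed $b\ge2$ the problem is NP-complete for
every fixed break length, even length one. Second, for every fixed $b\ge2$ it is NP-hard to achieve an additive
error below $\lfloor(b+2)/4\rfloor^2/8$, even when the breaks have equal lengths and may be taken anywhere.
Finally, we give a deterministic polynomial-time algorithm that uses at most $\OPT+b^2+b-1$ machines, even when
each break has its own length and its own time windows. Unless $\mathrm{P}=\mathrm{NP}$, the best additive
guarantee is therefore $\Theta(b^2)$. For $b=1$, the algorithm extends the guarantee $\OPT+1$ to time windows and
attains it without a linear programming solver.
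\end{abstract}

\section{Introduction}\label{sec:intro}

Fixed-interval scheduling asks for the fewest machines that can process a set of jobs whose start and end times are
given. Without side constraints, the answer is the largest number of jobs running at once, and a greedy sweep
attains it~\cite{GLL}. Motivated by crew rostering, Ghildiyal and Muralidhara~\cite{GM} added the requirement that
every used machine rest once, for $x$ consecutive time units. They proved that this problem is polynomial for
$x\le1$ and NP-complete for every fixed $x\ge2$, and that rounding a linear program comes within one machine of the
optimum. They left open whether a combinatorial algorithm has the same guarantee and whether the guarantee survives
when the break is confined to time windows. They also noted that their normal form fails for machines that rest
twice.

This paper treats any number of breaks, with or without windows. Both features are natural in rostering, where a
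shift may contain a meal break and two shorter pauses, and a week a rest on each day. We show that the additive
error can still be bounded in terms of the number of breaks alone, and that the right dependence on this number is
quadratic.

\paragraph*{Problem definition.}
An instance of \problem{} is given by
\begin{itemize}
\item a \emph{horizon} $[0,y]$, where $y$ is an integer,
\item $n\ge1$ \emph{jobs} $[l_j,r_j]$ with integers $0\le l_j<r_j\le y$, and
\item a list of $b\ge1$ \emph{breaks}, where break $i$ has an integer length $x_i\ge1$ and a list of
\emph{windows}, which are subintervals of the horizon with integer endpoints.
\end{itemize}
A \emph{schedule} assigns each job to a machine. It is \emph{feasible} if on every used machine one can place breaks
$1,\dots,b$ in this order, each inside one of its windows, so that the jobs and breaks of the machine have pairwise
disjoint interiors. The least number of machines used by a feasible schedule is $\OPT$, and the decision problem
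asks whether $\OPT\le k$ for a given $k$.

We call an instance \emph{plain} if all breaks have the same length $x$ and the single window $[0,y]$. The problem
of~\cite{GM} is the plain case with $b=1$.

\paragraph*{Our results.}
We first show that the tractable case $x=1$ disappears as soon as there is a second break.

\begin{theorem}\label{thm:exact}
For all fixed $b\ge2$ and $x\ge1$, \problem{} is NP-complete on plain instances with $b$ breaks of length $x$, even
if $y=O(n)$.
\end{theorem}

With the results of~\cite{GM}, this classifies the plain problem for all fixed $b,x\ge1$: it is polynomial for
$b=x=1$ and NP-complete otherwise. Our second result says that the number of extra machines needed by an efficient
algorithm grows quadratically with $b$. In particular, no constant number of extra machines per break is enough.

\begin{theorem}\label{thm:gap}
Fix $b\ge2$ and let $p=\lfloor(b+2)/4\rfloor$. Given a plain instance with $b$ breaks and an integer $k$, it is
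NP-hard to distinguish $\OPT\le k$ from $\OPT\ge k+p^2/8$, even if $y=O(n)$.
\end{theorem}

Here the break length is part of the input. If windows are allowed, the same hardness holds with breaks of length
one. Our third result is an upper bound of the same order, valid for all instances.

\begin{theorem}\label{thm:approx}
A deterministic algorithm, running in time polynomial in the input size, decides whether an instance with $b$
breaks is feasible and, if so, finds a feasible schedule on at most $\OPT+b^2+b-1$ machines.
\end{theorem}

The algorithm consists of longest-path computations in an acyclic digraph, two-colorings of even cycles, and one
bipartite matching. For $b=1$ its guarantee is $\OPT+1$. So \cref{thm:approx} contains the approximation theorem
of~\cite{GM}, extends it to time windows, and removes the need for a linear programming solver.
\Cref{thm:gap,thm:approx} together give the following.

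\begin{corollary}\label{cor:tight}
Unless $\mathrm{P}=\mathrm{NP}$, the smallest additive guarantee achievable in polynomial time for a fixed number
$b$ of breaks is $\Theta(b^2)$, both for plain and for general instances. An additive guarantee of one is
impossible for every $b\ge10$.
\end{corollary}

\subsection{Related work}\label{sec:related}

The closest work is~\cite{GM}. From it we take the idea of labeling jobs by their position relative to the break
and recovering the machines by Dilworth's theorem. Plain instances with $x=1$ form the working-time problem of
Fischetti, Martello, and Toth~\cite{FMT} with limit $y-b$. The limit $y-1$ is polynomial by~\cite{GM}, and
\cref{thm:exact} shows that $y-2$ is already hard. The working-time problem contains bin packing, for which every
constant additive error was recently shown to be NP-hard to achieve~\cite{OpenAI,DoronArad}. That embedding needs
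$b$ to grow with the instance, and so says nothing about fixed $b$.

Our algorithm uses several known tools. Its first stage is the multiplicative-weights method for fractional
covering~\cite{Young,GK}. Its second stage is a multicolor version of the bit-by-bit rounding of Lov\'asz, Spencer,
and Vesztergombi~\cite{LSV}, applied to balanced two-colorings of intervals~\cite{AHLMS}. The choice of signs that
keeps the rounding error away from its extreme value follows Doerr~\cite{Doerr}.

Our reductions start from a variant of the timetable problem of Even, Itai, and Shamir~\cite{EIS}. The quadratic
gap comes from balancing games, introduced by Spencer~\cite{Spencer}. Specifically, \cref{lem:polygon} is a planar
form of B\'ar\'any's argument that the convex hull of a set closed under the moves of such a game contains a
zonotope~\cite{Barany}; see also~\cite{BaranyLim}. Our nested construction plays the role of the trees used to
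express an adaptive adversary offline in vector balancing~\cite{BJMSS}. A gap between zero and large discrepancy
was shown to be NP-hard for general set systems by Charikar, Newman, and Nikolov~\cite{CNN}.

The only results we use without proof are Dilworth's theorem, with its algorithm by bipartite matching, and the
NP-completeness of positive one-in-three satisfiability.

\subsection{Technical overview}\label{sec:overview}

\paragraph*{NP-completeness.}
In a stretch of time during which no machine rests, each machine has a \emph{color}, the number of breaks it has
already taken. Long jobs entering and leaving the stretch prescribe how many machines of each color are available
at each moment. Scheduling the remaining jobs is then an edge-coloring problem with $b+1$ colors, and three colors
make it hard.

\paragraph*{The quadratic gap.}
With $g$ extra machines, exactly $g$ machines are idle at each moment of the stretch. A schedule can violate a
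coloring constraint by changing the colors of the idle machines. To make such violations accumulate, we use
$m=\Theta(b^2)$ triples of colors and divide the stretch into $2^m$ regions, one for each vertex of a hypercube.
Copies of a hard instance are placed along the edges of the hypercube and nested inside one another.

We then map the idle colors of all regions to a single point in the plane. Violations on different edges of the
hypercube move this point along lines of different slopes. For a no-instance, nesting yields a set of positions
whose convex hull has a side of each of these $m2^{m-1}$ slopes, so its width is $\Omega(m2^m)$. Each region
contributes at most $g$ to the width, and hence $g=\Omega(m)$.

\paragraph*{The algorithm.}
We label a job by the number of breaks that precede it. A greedy procedure covers every job $M$ times using little
more than $M\cdot\OPT$ machines, where $M$ is a power of two. Halving this cover repeatedly leaves one label per
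job. Over all halvings, less than one unit of load moves between any two labels at any point in time. Each of the
$b+1$ labels therefore gains less than $b$, and fewer than $b(b+1)$ extra machines are needed.

\section{Preliminaries}\label{sec:prelim}

Let $f_i(t)$ be the earliest time at which break $i$ can end if it starts at or after $t$ and lies in one of its
windows. Set $f_i(t)=\infty$ if this is impossible, and $f_i(\infty)=\infty$. For $0\le a\le c\le b$, let
\[
f_{a,c}=f_c\circ\dots\circ f_{a+1},
\]
where $f_{a,a}$ is the identity. These functions are nondecreasing, satisfy $f_{a,c}(t)\ge t$, and can be evaluated
in polynomial time. By placing each break as early as possible, we see that breaks $a+1,\dots,c$ fit into $[s,t]$
exactly when $f_{a,c}(s)\le t$.

A \emph{labeled job} is a pair $(j,a)$ of a job and a \emph{label} $a\in\{0,\dots,b\}$. It is \emph{legal} if
$f_{0,a}(0)\le l_j$ and $f_{a,b}(r_j)\le y$. On the legal labeled jobs, define
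\[
(i,a)\prec(j,c)\quad\Longleftrightarrow\quad a\le c\ \text{ and }\ f_{a,c}(r_i)\le l_j .
\]
This implies $r_i\le l_j$, so $\prec$ is irreflexive and never relates two copies of one job. It is transitive
because $(i,a)\prec(j,c)\prec(j',c')$ gives $f_{a,c'}(r_i)\le f_{c,c'}(l_j)\le f_{c,c'}(r_j)\le l_{j'}$. Chains and
antichains refer to this partial order.

\begin{lemma}[Normal form]\label{lem:normal}
A nonempty set of jobs can be feasibly scheduled on one machine if and only if its jobs can be given legal labels
under which they form a chain.
\end{lemma}

\begin{proof}
On a feasible machine, label each job by the number of breaks before it. For a job $j$ with label $a$, breaks
$1,\dots,a$ lie in $[0,l_j]$ and the others in $[r_j,y]$, so the label is legal. Between consecutive jobs with
labels $a\le c$ lie breaks $a+1,\dots,c$, so the jobs form a chain. Conversely, given a chain, put breaks
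$a+1,\dots,c$ between consecutive members $(i,a)\prec(j,c)$. The remaining breaks fit before the first member and
after the last one, because these two are legal.
\end{proof}

\begin{observation}\label{obs:np}
An instance is feasible exactly when every job has a legal label, and then $1\le\OPT\le n$. The decision problem
belongs to NP.
\end{observation}

\begin{proof}
By \cref{lem:normal}, a job without a legal label fits on no machine, and any other job fits on a machine of its
own. A partition of the jobs into at most $k$ labeled chains is a certificate.
\end{proof}

\section{NP-completeness}\label{sec:exact}

This section proves \cref{thm:exact} and prepares the proof of \cref{thm:gap}. Fix $b\ge2$. We call $0,\dots,b$
\emph{colors} and use them to index the coordinates of $\R^{b+1}$.

A \emph{timetable} is a bipartite graph with all degrees between one and three. Its vertices are called
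\emph{events}, and its two sides are the \emph{sources} and the \emph{sinks}. Each event $v$ has a \emph{demand}
$d_v\in\Z_{\ge0}^{b+1}$ whose coordinates sum to the degree of $v$. We require that the demands of the sources and
the demands of the sinks add up to the same vector.

Given an arbitrary coloring of the edges, let $n_v(c)$ be the number of edges of color $c$ at $v$. The
\emph{defect} of $v$ is
\[
w_v=\begin{cases} d_v-n_v&\text{if $v$ is a source,}\\ n_v-d_v&\text{if $v$ is a sink.}\end{cases}
\]
A defect has integer entries in $[-3,3]$ that sum to zero. Since every edge has one source and one sink,
\begin{equation}\label{eq:total}
\sum_v w_v=0 .
\end{equation}
The coloring is \emph{exact} if all defects are zero.

\begin{lemma}\label{lem:timetable}
It is NP-hard to decide whether a timetable has an exact coloring, even if its demands involve only the colors
$0,1,2$.
\end{lemma}

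\begin{proof}
We reduce from positive one-in-three satisfiability, which is NP-complete~\cite[problem LO4]{GJ}: given clauses of
three unnegated variables each, is there an assignment with exactly one true variable in every clause? We write
demands as vectors indexed by the colors $0,1,2$.

A variable with $t\ge1$ occurrences is represented by a cycle
\[
P_1U_1Q_1V_1\,P_2U_2Q_2V_2\,\cdots\,P_tU_tQ_tV_t ,
\]
with indices modulo $t$. Here $P_i$ and $Q_i$ are sources of demand $(1,1,1)$ that belong to the $i$th occurrence,
$U_i$ is a sink of demand $(1,0,1)$, and $V_i$ is a sink of demand $(0,1,1)$. A clause is represented by two sinks.
The first has demand $(1,2,0)$ and is adjacent to the sources $P_i$ of the three occurrences in the clause. The
second has demand $(2,1,0)$ and is adjacent to their sources $Q_i$. With $q$ clauses, each side has total demand
$(6q,6q,6q)$, so this is a timetable.

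In an exact coloring, no edge at a clause sink has color $2$. Color $2$ therefore forms one of the two perfect
matchings of each cycle. The demands on the cycle then determine the colors of all edges that meet it, as listed in
\cref{tab:gadget}, and both rows of the table meet these demands. Read the rows as the truth values of the
variable. Each of the two sinks of a clause has its demand met precisely when exactly one variable of the clause is
true.
\end{proof}

\begin{table}[t]
\caption{The two colorings of the edges that meet the cycle of a variable.}
\label{tab:gadget}
\centering
\begin{tabular}{@{}lcccccc@{}}
\toprule
& $P_iU_i$ & $U_iQ_i$ & $Q_iV_i$ & $V_iP_{i+1}$ & $P_i$ to clause & $Q_i$ to clause\\
\midrule
true  & $2$ & $0$ & $2$ & $1$ & $0$ & $1$\\
false & $0$ & $2$ & $1$ & $2$ & $1$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The reduction}\label{sec:embed}

Take a timetable with $k$ edges and a break length $x\ge1$. Suppose that the events are numbered $1,\dots,T$ so that
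the source of every edge comes before its sink. We build a plain instance with $b$ breaks of length $x$, with
$y=2bx+T+1$, and with three families of $k$ jobs each.
\begin{itemize}
\item\textbf{Opening jobs.} For each source $v$ and color $c$, there are $d_v(c)$ jobs $[cx,\;bx+v]$.
\item\textbf{Edge jobs.} For each edge with source $u$ and sink $v$, there is a job $[bx+u,\;bx+v]$.
\item\textbf{Closing jobs.} For each sink $v$ and color $c$, there are $d_v(c)$ jobs $[bx+v,\;y-(b-c)x]$.
\end{itemize}
We refer to $c$ as the color of the opening or closing job. The \emph{core} is the interval $[bx,\,bx+T+1]$, and
\emph{slot} $t$ is the interval $(bx+t,\,bx+t+1)$, for $0\le t\le T$. Slot $0$ is covered by the opening jobs and
slot $T$ by the closing jobs. At each event, as many jobs start as end. Hence every slot is covered by exactly $k$
jobs, and at least $k$ machines are needed.

\subsection{Correctness}\label{sec:embed-proof}

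We analyze schedules with any number of extra machines, since \cref{sec:gap} needs this generality.

\begin{lemma}[Idle machines]\label{lem:idle}
The constructed instance has the following properties.
\begin{enumerate}[(i)]
\item If the timetable has an exact coloring, then $\OPT=k$.
\item Suppose that a feasible schedule uses $k+g$ machines and that none of its breaks is contained in the core.
Then there are an edge coloring and vectors $I_0,\dots,I_T\in\Z_{\ge0}^{b+1}$, each with coordinate sum $g$, such
that
\[
w_v=I_v-I_{v-1}
\]
for all but at most $gb$ events $v$, which we call \emph{exceptional}. At an exceptional event, the positive
entries of $w_v-(I_v-I_{v-1})$ sum to at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), give each edge its own machine. If the edge has color $c$, the machine works the edge job, an opening job
of color $c$ from its source, and a closing job of color $c$ from its sink. Since the coloring is exact, this can
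be done using every job once. The machine takes $c$ breaks before its first job and $b-c$ after its last one.

For (ii), the opening jobs lie on $k$ distinct machines. Give each of these machines the color of its opening job,
and give the other $g$ machines color $b$. Color each edge by the machine of its job, and let $I_t(c)$ be the
number of machines of color $c$ that work no job in slot $t$. Each $I_t$ has coordinate sum $g$.

Suppose that a machine of color $c$ works a closing job of color $c'$. We claim that $c'\le c$. This is clear if
the machine has no opening job. Otherwise it has at most $c$ breaks before its opening job and at most $b-c'$ after
its closing job. It has none between them, because that time lies in the core. So $b\le c+b-c'$, as claimed.

The colors of the closing jobs have the same sum as the colors of the opening jobs, and the sum of the colors of
the machines is larger by $gb$. Since the closing jobs lie on distinct machines, the claim implies that at most
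$gb$ of them differ in color from their machines.

At a source $v$, opening jobs end and edge jobs start, so $I_v-I_{v-1}=d_v-n_v=w_v$. At a sink $v$ we have
$I_v-I_{v-1}=n_v-d'_v$, where $d'_v$ counts the closing jobs of $v$ by the colors of their machines. Thus
$w_v-(I_v-I_{v-1})=d'_v-d_v$. This vector is nonzero for at most $gb$ sinks, and its positive entries sum to at
most the degree of $v$.
\end{proof}

\begin{proof}[Proof of \cref{thm:exact}]
The problem is in NP by \cref{obs:np}. Apply the reduction to a timetable from \cref{lem:timetable}, numbering the
sources before the sinks. An exact coloring gives a schedule on $k$ machines. Conversely, in a schedule on $k$
machines every machine is busy throughout the core, so no break lies there. \Cref{lem:idle}(ii) with $g=0$ then
gives an exact coloring. Finally, $n=3k$ and $T\le2k$, so $y=O(n)$.
\end{proof}

\section{A quadratic hardness gap}\label{sec:gap}

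This section proves \cref{thm:gap}. Fix $b\ge2$, and set
\[
p=\lfloor(b+2)/4\rfloor,\qquad m=p^2,\qquad h=(m+1)^{(b+1)2^m},\qquad \Lambda=m^2(2^m+4b)+1 .
\]
All four numbers are constants. Let $H$ be a timetable from \cref{lem:timetable}.

\subsection{The reduction}\label{sec:gap-construction}

Since $4p-1\le b+1$, we can choose distinct colors
\[
R_0,\dots,R_{p-1},\qquad C_0,\dots,C_{p-1},\qquad D_0,\dots,D_{2p-2}.
\]
They stand for the rows, columns, and diagonals of a $p\times p$ grid. The \emph{palette} of a cell $e=(i,j)$ of
the grid is $\Pi_e=\{R_i,C_j,D_{i+j}\}$. A \emph{region} is a set of cells, and an \emph{arc} is a pair $(A,e)$ of
a region $A$ and a cell $e\notin A$. There are $2^m$ regions and $m2^{m-1}$ arcs. We assemble disjoint copies of
$H$ in three steps.
\begin{itemize}
\item\textbf{Gadgets.} A gadget for the arc $(A,e)$ is a copy of $H$ in which the colors $0,1,2$ are renamed to the
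colors of $\Pi_e$. Its sources belong to region $A$, and its sinks to region $A\cup\{e\}$.
\item\textbf{Blocks.} A block has one new gadget for every arc. We regard it as a list of events, in which the
events of each gadget are consecutive.
\item\textbf{Towers.} A list of length $\ell$ has $\ell+1$ \emph{gaps}, including those at its ends. Let $W_0$ be
the empty list, and obtain $W_{i+1}$ by inserting a new block into every gap of $W_i$. The list $W_h$ is a tower.
\end{itemize}

Concatenate $\Lambda$ disjoint towers into one list. The union of all their gadgets is a timetable, and we write
$A(v)$ for the region of its event $v$. Order the regions by size, breaking ties arbitrarily. Number the events
$1,\dots,T$ region by region, keeping the order of the list within each region. As $A$ precedes $A\cup\{e\}$, the
source of every edge precedes its sink. Apply the reduction of \cref{sec:embed} with $x=T+2$, and let $k$ be the
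number of edges.

If a block has $\beta$ events, then a tower has $(\beta+1)^h-1$ events. Since $\beta$ is linear in the size of $H$
and $h$ is a constant, the construction takes polynomial time. Moreover, $y=O(T)=O(n)$.

\subsection{Correctness}\label{sec:gap-proof}

Consider a feasible schedule on $k+g$ machines with $0\le g<m/8$. The core is shorter than $x$ and so contains no
break. Fix the edge coloring and the vectors $I_t$ given by \cref{lem:idle}(ii). Our goal is to show that $H$ has
an exact coloring.

Call an edge \emph{stray} if its color is outside the palette of its gadget. A tower is \emph{clean} if it has no
stray edge and no exceptional event.

\begin{lemma}[Palettes]\label{lem:clean}
Some tower is clean.
\end{lemma}

\begin{proof}
For a region $A$ and a color $c$, let $\kappa_A(c)$ be the number of cells $e\in A$ with $c\notin\Pi_e$. Thus
$\kappa_A\in[0,m]^{b+1}$. Consider a gadget for an arc $(A,e)$, and let $u$ be the sum of the defects of its sinks.
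The gadget is itself a timetable, so by~\eqref{eq:total} the defects of its sources sum to $-u$. Summing over the
events of the gadget gives
\[
\sum_v\kappa_{A(v)}\cdot w_v=(\kappa_{A\cup\{e\}}-\kappa_A)\cdot u=\sum_{c\notin\Pi_e}u(c).
\]
The demands of the gadget vanish outside $\Pi_e$, so the right-hand side counts its stray edges. The total number
of stray edges is therefore $\sum_{v=1}^T\kappa_{A(v)}\cdot w_v$.

We now evaluate this sum region by region. Replacing $w_v$ by $I_v-I_{v-1}$ lowers it by at most $3m$ for each
exceptional event. The events of a region $A$ have consecutive numbers $t+1,\dots,t'$, so after the replacement
they contribute $\kappa_A\cdot(I_{t'}-I_t)\le mg$. Hence there are at most $2^mmg+3mgb$ stray edges. Together with
the at most $gb$ exceptional events, they meet at most $m^2(2^m+4b)<\Lambda$ towers.
\end{proof}

Next we map the defects to the plane so that every arc has its own direction. Fix an irrational number $\theta$ with
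\begin{equation}\label{eq:theta}
2g/m<\theta<1/4 .
\end{equation}
This number and the vectors of the next lemma occur only in the analysis.

\begin{lemma}[Slopes]\label{lem:slopes}
There are a vector $\varphi\in[0,1]^{b+1}$, a vector $\psi_A\in\R^{b+1}$ for each region $A$, and pairwise distinct
real numbers $\sigma(A,e)$, one for each arc, with the following properties. Let $(A,e)$ be an arc, and let $w$ be
a vector supported on $\Pi_e$ with coordinate sum zero. Then:
\begin{enumerate}[(i)]
\item $\psi_A\cdot w=\psi_{A\cup\{e\}}\cdot w=\sigma(A,e)\,(\varphi\cdot w)$;
\item if $w$ is nonzero and has integer entries in $[-3,3]$, then $|\varphi\cdot w|\ge\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\varphi$ and an auxiliary vector $\psi$ by
\begin{align*}
\varphi(R_i)&=0, & \varphi(C_j)&=1, & \varphi(D_\ell)&=\theta,\\
\psi(R_i)&=\theta i, & \psi(C_j)&=(1-\theta)j, & \psi(D_\ell)&=\theta(1-\theta)\ell,
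\end{align*}
and let both be zero on any other color. For a cell $e=(i,j)$, put $s_e=j-\theta(i+j)$. These numbers are distinct
because $\theta$ is irrational. The vector $\psi-s_e\varphi$ has the same value $\theta i$ on all three colors of
$\Pi_e$. Hence $\psi\cdot w=s_e(\varphi\cdot w)$ for every $w$ as in the statement.

Take a real parameter $\gamma_{e'}$ for each cell $e'$, and set
\[
\psi_A=\psi+\sum_{e'\in A}\gamma_{e'}(\psi-s_{e'}\varphi),\qquad
\sigma(A,e)=s_e+\sum_{e'\in A}\gamma_{e'}(s_e-s_{e'}).
\]
Then $\psi_A\cdot w=\sigma(A,e)(\varphi\cdot w)$. The additional term in $\psi_{A\cup\{e\}}$ is orthogonal to $w$,
which proves (i). As affine functions of the parameters, the expressions $\sigma(A,e)$ are pairwise distinct: the
constant term determines $e$, and the parameters with nonzero coefficients determine $A$. Choosing the parameters
outside finitely many hyperplanes makes their values distinct as well.

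For (ii), we have $\varphi\cdot w=w(C_j)+\theta\,w(D_{i+j})$. If $w(C_j)\ne0$, its absolute value is at least
$1-3\theta>\theta$. If $w(C_j)=0$, then $w(D_{i+j})\ne0$, since $w$ is nonzero and has coordinate sum zero. The
absolute value is then at least $\theta$.
\end{proof}

Fix a clean tower, with its lists $W_0,\dots,W_h$. The \emph{step} of an event $v$ of this tower is
\[
\pi_v=(\varphi\cdot w_v,\ \psi_{A(v)}\cdot w_v)\in\R^2 .
\]
The \emph{width} of a finite nonempty set in the plane is the difference between its largest and smallest first
coordinates.

\begin{lemma}[A closed set]\label{lem:closed}
If $H$ has no exact coloring, then there is a finite nonempty set $S\subseteq\R^2$ of width at most $2^mg$ with
the following property. For every $z\in S$ and every arc $(A,e)$, there is a real $\alpha$ with $|\alpha|\ge\theta$
and $z+\alpha\,(1,\sigma(A,e))\in S$.
\end{lemma}

\begin{proof}
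Let $v$ be an event of the clean tower, in a gadget for the arc $(A,e)$. Its defect is supported on $\Pi_e$, so
\cref{lem:slopes}(i) gives
\begin{equation}\label{eq:step}
\pi_v=(\varphi\cdot w_v)\,(1,\sigma(A,e)).
\end{equation}
By~\eqref{eq:total}, the steps of each gadget sum to zero, and hence so do the steps of each block.

Let $S_i$ be the set of prefix sums of the steps of $W_i$, including the empty sum. Since blocks sum to zero,
$S_{i+1}$ consists of the points $z+z'$, where $z$ is the prefix sum of $W_i$ at some gap and $z'$ is a prefix sum
of the block inserted into that gap. In particular,
\[
\{0\}=S_0\subseteq S_1\subseteq\dots\subseteq S_h .
\]

We bound the size and the width of $S_h$. Take a prefix of the tower $W_h$. By the way the events were numbered,
its events in a region $A$ have consecutive numbers $t_A+1,\dots,t'_A$, where $t_A$ does not depend on the prefix
and possibly $t'_A=t_A$. None of them is exceptional, so their defects sum to $I_{t'_A}-I_{t_A}$. The steps of the
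prefix therefore sum to
\[
\sum_A\bigl(\varphi\cdot I_{t'_A},\ \psi_A\cdot I_{t'_A}\bigr)
-\sum_A\bigl(\varphi\cdot I_{t_A},\ \psi_A\cdot I_{t_A}\bigr),
\]
and the second sum is the same for all prefixes. Each vector $I_{t'_A}$ has at most $(g+1)^{b+1}$ possible values,
so $|S_h|\le(g+1)^{(b+1)2^m}\le h$. Each number $\varphi\cdot I_{t'_A}$ lies in $[0,g]$, so $S_h$ has width at most
$2^mg$.

As $|S_0|=1$ and $|S_h|\le h$, there is an $i<h$ with $S_i=S_{i+1}$. Let $S$ be this set. Given $z\in S$ and an
arc $(A,e)$, choose a gap of $W_i$ with prefix sum $z$. In the block inserted there, consider the gadget for
$(A,e)$. Its edges use only colors of $\Pi_e$, and $H$ has no exact coloring, so some event of the gadget has a
nonzero defect. Let $v$ be the first such event in the list. The earlier gadgets of the block sum to zero, and the
earlier events of this gadget have step zero. Hence $z+\pi_v\in S_{i+1}=S$. By~\eqref{eq:step} and
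\cref{lem:slopes}(ii), we may take $\alpha=\varphi\cdot w_v$.
\end{proof}

The last ingredient is the planar form of B\'ar\'any's argument~\cite{Barany}.

\begin{lemma}[Closed sets are wide]\label{lem:polygon}
Let $S\subseteq\R^2$ be finite and nonempty, let $\Sigma\subseteq\R$ be finite, and let $\theta>0$. Suppose that
for all $z\in S$ and $\sigma\in\Sigma$ there is an $\alpha$ with $|\alpha|\ge\theta$ and $z+\alpha(1,\sigma)\in S$.
Then $S$ has width at least $\theta|\Sigma|$.
\end{lemma}

\begin{proof}
For $\sigma\in\Sigma$, choose $z=(z_1,z_2)\in S$ maximizing $z_2-\sigma z_1$. The point $z+\alpha(1,\sigma)\in S$
attains the same maximum. So the upper boundary of the convex hull of $S$ has a side of slope $\sigma$ whose
projection to the first axis has length at least $\theta$. The upper boundary is the graph of a function, so sides
of different slopes have projections with disjoint interiors.
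\end{proof}

\begin{proof}[Proof of \cref{thm:gap}]
If $H$ has an exact coloring, use it in every gadget. \Cref{lem:idle}(i) then gives $\OPT=k$. Suppose that $H$ has
no exact coloring and that a feasible schedule uses $k+g$ machines with $g<m/8$. The $m2^{m-1}$ slopes
$\sigma(A,e)$ are distinct, so \cref{lem:closed,lem:polygon} give
\[
2^mg\ \ge\ \theta\,m\,2^{m-1}.
\]
This contradicts~\eqref{eq:theta}. Hence $\OPT\ge k+m/8=k+p^2/8$, and the theorem follows from
\cref{lem:timetable}. In both cases the instance is feasible, since an opening or closing job has its color as a
legal label and every label of an edge job is legal.
\end{proof}

The choice $x=T+2$ served only to keep breaks out of the core. The same proof therefore applies with $x=1$ if every
break has the two windows $[0,b]$ and $[y-b,y]$.

\section{An additive approximation algorithm}\label{sec:algorithm}

This section proves \cref{thm:approx}. The algorithm first tests feasibility by \cref{obs:np}, so we assume that
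every job has a legal label.

\subsection{Labelings and antichains}\label{sec:antichains}

A \emph{legal labeling} $z$ chooses one legal label $z_j$ for each job $j$. By Dilworth's theorem~\cite{Dilworth},
the labeled jobs $(j,z_j)$ can be partitioned into as many chains as their largest antichain has elements, and
bipartite matching finds such a partition. By \cref{lem:normal}, the chains form a feasible schedule. It thus
suffices to find a legal labeling without large antichains.

Call job $j$ \emph{active} at time $t$ if $l_j<t\le r_j$, and write $J(t)$ for the set of jobs active at $t$, with
$J(\infty)=\emptyset$. Fewer than $2n$ different nonempty sets occur as $J(t)$. The next lemma shows that an
antichain can be bounded by looking at one point in time for each label.

\begin{lemma}[Antichains]\label{lem:antichain}
For every antichain $X$ there are $t_0,\dots,t_b\in\Z\cup\{\infty\}$ such that
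\[
U=\{\,(j,a)\text{ legal}:\ j\in J(t_a)\,\}
\]
is an antichain containing $X$.
\end{lemma}

\begin{proof}
Let $\rho_a$ be the least right endpoint of a member of $X$ with label $a$, or $\infty$ if there is none. Define
\[
t_c=\min_{a\le c}f_{a,c}(\rho_a).
\]
Let $(j,c)\in X$. Then $t_c\le\rho_c\le r_j$. If $t_c\le l_j$, then for some $a\le c$ a member of $X$ with label
$a$ and right endpoint $\rho_a$ would precede $(j,c)$. So $j\in J(t_c)$, and $X\subseteq U$.

Now let $(i,a),(j,c)\in U$ with $a\le c$, and choose $a'\le a$ with $t_a=f_{a',a}(\rho_{a'})$. Then
\[
f_{a,c}(r_i)\ \ge\ f_{a,c}(t_a)\ =\ f_{a',c}(\rho_{a'})\ \ge\ t_c\ >\ l_j ,
\]
so $(i,a)\not\prec(j,c)$. Hence $U$ is an antichain.
\end{proof}

\subsection{Covering every job many times}\label{sec:cover}

Let $M=2^L$ be the least power of two with $M\ge64n^5$. The following is a standard multiplicative-weights
argument~\cite{Young,GK}.

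\begin{lemma}[Multiple cover]\label{lem:cover}
In polynomial time one can find a list of $N$ chains such that every job occurs in exactly $M$ of them and
\[
\frac NM\le\OPT+\frac1{4n}.
\]
\end{lemma}

\begin{proof}
Let $\eta=1/(8n^2)$. A job that occurs in $\nu<M$ of the chains chosen so far is \emph{unfinished} and has weight
$(1-\eta)^\nu$. As long as there are unfinished jobs, add to the list a chain of legally labeled unfinished jobs
of maximum total weight. Finding it is a longest-path computation in an acyclic digraph on at most $n(b+1)$
vertices.

An optimal schedule covers the unfinished jobs by at most $\OPT$ chains. So the chosen chain carries at least a
$1/\OPT$ fraction of their total weight, and each round multiplies this total by at most $1-\eta/\OPT$. The total
starts at $n$, and before the last round it is still at least $(1-\eta)^{M-1}$. Therefore
\[
(1-\eta)^{M-1}\le n\,e^{-\eta(N-1)/\OPT}.
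\]
Using $-\ln(1-\eta)\le\eta+\eta^2$ and $\OPT\ge1$, and then $\ln n\le\eta^2M$, we obtain
\[
N\le\OPT\Bigl(\frac{\ln n}{\eta}+(1+\eta)M\Bigr)\le(1+2\eta)M\cdot\OPT .
\]
The stated bound follows because $2\eta\cdot\OPT\le2\eta n=1/(4n)$. The number of rounds is polynomial, and all
weights are rationals with $O(M\log(2n))$ bits.
\end{proof}

\subsection{Halving and rounding}\label{sec:rounding}

We need the known fact that intervals have balanced two-colorings~\cite{AHLMS}, and include its short proof.

\begin{lemma}[Balanced signs]\label{lem:signs}
For every set $F$ of jobs, one can compute in polynomial time signs $\varepsilon_j\in\{-1,1\}$, $j\in F$, such that
$\sum_{j\in F\cap J(t)}\varepsilon_j\in\{-1,0,1\}$ for all $t$.
\end{lemma}

\begin{proof}
Sort the $2|F|$ endpoints of the jobs in $F$, breaking ties arbitrarily. Join the first to the second, the third to
the fourth, and so on. Also join the two endpoints of each job. A union of two perfect matchings is bipartite, so
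the endpoints can be signed with joined endpoints receiving opposite signs. Give each job the sign of its left
endpoint. The sum in the statement equals the sum of the signs of all endpoints smaller than $t$. These endpoints
form a prefix of the sorted list, in which all signs but at most one cancel.
\end{proof}

Let $\mu_{j,a}$ be the number of chains from \cref{lem:cover} that contain $(j,a)$. Then $\sum_a\mu_{j,a}=M$ for
every job $j$, and $\mu_{j,a}=0$ unless $(j,a)$ is legal.

\begin{lemma}[Rounding]\label{lem:round}
In polynomial time one can find a legal labeling $z$ such that, for every label $a$ and time $t$,
\[
|\{\,j\in J(t):z_j=a\,\}|\ <\ \frac1M\sum_{j\in J(t)}\mu_{j,a}+b\Bigl(1-\frac1{8n}\Bigr).
\]
\end{lemma}

\begin{proof}
Starting from $\mu^L=\mu$, we perform rounds $i=L,L-1,\dots,1$. Round $i$ begins with nonnegative integers
$\mu^i_{j,a}$ such that $\sum_a\mu^i_{j,a}=2^i$ for every $j$. For each job $j$, an even number of labels $a$ have
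$\mu^i_{j,a}$ odd. Pair up these labels arbitrarily. For each pair $a<c$, let $F^i_{a,c}$ be the set of jobs for
which $a$ is paired with $c$, and sign this set by \cref{lem:signs}. For $j\in F^i_{a,c}$, add the sign of $j$ to
$\mu^i_{j,a}$ and subtract it from $\mu^i_{j,c}$. All entries are now even and nonnegative, and halving them gives
$\mu^{i-1}$. Zero entries stay zero, so $\mu^0$ describes a legal labeling $z$.

Let $\chi^i_{a,c}(t)\in\{-1,0,1\}$ be the sum of the signs on $F^i_{a,c}\cap J(t)$, and put
$\chi^i_{c,a}=-\chi^i_{a,c}$. Round $i$ changes the normalized load $2^{-i}\sum_{j\in J(t)}\mu^i_{j,a}$ by
$2^{-i}\sum_{c\ne a}\chi^i_{a,c}(t)$. Summing over the rounds gives
\begin{equation}\label{eq:error}
|\{\,j\in J(t):z_j=a\,\}|-\frac1M\sum_{j\in J(t)}\mu_{j,a}
=\sum_{c\ne a}\ \sum_{i=1}^L2^{-i}\chi^i_{a,c}(t).
\end{equation}

To bound the inner sums, we follow Doerr~\cite{Doerr} and use the freedom to reverse all signs on a set
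$F^i_{a,c}$. Let $s$ be the integer with $4n\le2^s<8n$, so that $s\le L$. Fix a pair $a<c$. After a round $i\le s$,
call a nonempty set $J(t)$ \emph{bad} for this pair if $\chi^s_{a,c}(t),\dots,\chi^i_{a,c}(t)$ are all $1$ or all
$-1$. Fewer than $2n\le2^{s-1}$ sets are bad after round $s$. In each later round, a bad set stays bad for at most
one of the two opposite signings of $F^i_{a,c}$, and no other set becomes bad. We choose a signing for which at
most half of the bad sets stay bad. This choice is made separately for each pair.

After the $s-1$ rounds $s-1,\dots,1$, no set is bad. So for every $t$, the values
$\chi^1_{a,c}(t),\dots,\chi^s_{a,c}(t)$ include one that is at most $0$ and one that is at least $0$. It follows
that
\[
\Bigl|\sum_{i=1}^L2^{-i}\chi^i_{a,c}(t)\Bigr|\le1-2^{-s}<1-\frac1{8n}.
\]
The right-hand side of~\eqref{eq:error} consists of $b$ such sums.
\end{proof}

\begin{proof}[Proof of \cref{thm:approx}]
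Compute the chains of \cref{lem:cover} and the labeling $z$ of \cref{lem:round}. Let $X$ be an antichain among the
labeled jobs $(j,z_j)$, and take $t_0,\dots,t_b$ and $U$ from \cref{lem:antichain}. Each of the $N$ chains meets
the antichain $U$ at most once, so
\[
\sum_{a=0}^b\ \sum_{j\in J(t_a)}\mu_{j,a}\le N .
\]
Applying \cref{lem:round} to each label $a$ at time $t_a$, we get
\begin{align*}
|X|\le\sum_{a=0}^b|\{\,j\in J(t_a):z_j=a\,\}|
&<\frac NM+b(b+1)\Bigl(1-\frac1{8n}\Bigr)\\
&\le\OPT+b(b+1)+\frac{2-b(b+1)}{8n}\ \le\ \OPT+b(b+1).
\end{align*}
As $|X|$ is an integer, $|X|\le\OPT+b^2+b-1$. A minimum chain partition of the labeled jobs $(j,z_j)$ is therefore
a feasible schedule on at most this many machines. Every step takes time polynomial in the input size.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

With $b$ mandatory breaks per machine, a schedule on at most $\OPT+b^2+b-1$ machines can be found in polynomial
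time, whatever the lengths and windows of the breaks. Unless $\mathrm{P}=\mathrm{NP}$, the quadratic order cannot
be improved, even for equal breaks that may be taken anywhere.

We have not determined the exact guarantee for $b\ge2$. The leading constant lies between $1/128$ and $1$, and our
results do not decide whether one extra machine suffices for $2\le b\le9$. The plain instances of \cref{thm:gap}
use long breaks, so a smaller guarantee may be possible when $x$ is fixed and there are no windows. Finally, the
covering stage of our algorithm takes a large polynomial number of rounds, and it would be useful to have a fast
algorithm with the same guarantee, even for one break.

\end{document}
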